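\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem,epigraph}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\UU}{\mathcal U}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\dist}{\mathrm d}
\newcommand{\link}{\operatorname{Lk}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\diam}{\operatorname{diam}}

\title[Shearing short HHG]{Shearing short hierarchically hyperbolic groups:\\ a continuum of coarse medians by relabelling}
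\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mangioni's theorem that a short hierarchically hyperbolic group has a continuum of coarsely equivariant coarse median structures when some vertex stabiliser is a $\Z$-extension of a non-elementary hyperbolic group $H$. The medians come from new short structures, which we obtain by relabelling the given one.

The statement needs one correction: we require the maximal finite normal subgroup of $H$ to act trivially on $\Z$. This holds in all the original applications. Without it the theorem is false, as we show by an example.
\end{abstract}

\maketitle

\epigraph{Brevity is the soul of wit.}{William Shakespeare, \textit{Polonius}}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A hierarchically hyperbolic group (HHG) is described by its projections to a family of hyperbolic spaces. Taking centres of triangles in all these spaces at once gives a coarse median in the sense of Bowditch \cite{Bow}; see \cite[Theorem 7.3]{BHS}. Mangioni \cite{Man24} discovered that this median can depend on the chosen structure, even for the mapping class group of the five-punctured sphere. We give a direct proof of his result.

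\subsection*{Short HHG}
The setting of \cite{Man24} is the class of \emph{short} HHG, recalled in Definition~\ref{defn:short}. Such a group $G$ acts on a graph $\ov X$, and the stabiliser $G_v$ of each vertex has a cyclic normal subgroup $Z_v$ with hyperbolic quotient $H_v$. Each vertex carries a set $L_v$ of \emph{labels}, which forms a quasiline when $Z_v$ is infinite. The group acts geometrically on a graph $\W$, a vertex of which is an edge of $\ov X$ with a label at each end.

\subsection*{Application to coarse median structures}
We prove the following.

\begin{thmintro}\label{thm:main}
Let $(G,\ov X,\W)$ be a short HHG, and let $v$ be a vertex of $\ov X$ such that $Z_v$ is infinite, $H_v$ is non-elementary, and
\begin{equation}\tag{$*$}\label{eq:star}
\text{the maximal finite normal subgroup of $H_v$ acts trivially on $Z_v$.}
\end{equation}
Then there are short HHG structures $(G,\ov X,\W_\lambda)$, for $\lambda>0$, whose coarse medians are pairwise non-equivalent. In particular, $G$ has a continuum of coarsely $G$-equivariant coarse median structures.
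\end{thmintro}

The action in \eqref{eq:star} is by conjugation. The condition is automatic if $Z_v$ is central in $G_v$, or if $G$ is torsion-free. Theorem~\ref{thm:main} is \cite[Theorem 7.1]{Man24}, except that \eqref{eq:star} is not assumed there. We do not prove the statement without \eqref{eq:star}, because it is false:

\begin{thmintro}\label{thm:counter}
The group $D_\infty\times(\Z/3*\Z/3)$ is a short HHG with a vertex $v$ such that $Z_v$ is infinite and $H_v$ is non-elementary. It has exactly one coarsely equivariant coarse median structure.
\end{thmintro}

Remark~\ref{rem:gap} locates the step of \cite{Man24} that needs \eqref{eq:star}. None of the examples listed in \cite[Corollary 7.3]{Man24} is lost:

\begin{corintro}\label{cor:examples}
Theorem~\ref{thm:main} applies to the following groups, with the short structures described in \cite[Sections 2.3 and 6]{Man24}:
\begin{enumerate}[label=(\alph*)]
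\item the (extended) mapping class group of the five-punctured sphere;
\item right-angled Artin groups on connected graphs with at least three vertices and no triangles or squares;
\item Artin groups of large and hyperbolic type on graphs with an edge;
\item fundamental groups of admissible graphs of groups;
\item the extensions of Veech groups considered there;
\item groups hyperbolic relative to $\Z$-central extensions of hyperbolic groups, the latter not all elementary.
\end{enumerate}
\end{corintro}

\subsection*{Shearing the hierarchy}
One can change the median of a product $\R\times Y$ by adding to the first coordinate an unbounded Lipschitz function of the second; see \cite[Remark 4.8]{FS}. The idea of doing this equivariantly in an HHG, by means of quasimorphisms, is due to Mangioni and builds on \cite{HMS,HRSS}. We keep this idea and change how it is carried out.

The proof in \cite{Man24} first extracts from the given structure a list of data, the \emph{blowup materials}, which include gate maps and Busemann quasimorphisms. It perturbs a quasimorphism, turns it into a quasiline using \cite{ABO}, and rebuilds the whole structure from intersections of coarse level sets. Mangioni's recent paper \cite{Man26} gives a more economical argument, under hypotheses tailored to mapping class groups and right-angled groups, which need not be short. It keeps the upper layers of the hierarchy. It still converts the old quasiline into a Busemann quasicocycle and the perturbed quasicocycle into a new quasiline, which must then be fitted into an HHG structure.

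Our argument makes neither conversion. Think of a label $x\in L_v$ as a constant function on the neighbours of $v$. If $Z_v=\langle z\rangle$, our new labels are the functions
\[w\longmapsto z^{f(w)}x\]
and their $G$-translates, for a suitable integer-valued $f$. Evaluating the label at each end of an edge on the other end gives an exactly equivariant surjection from new labelled edges to old ones, along which we pull back the structure. The axioms then reduce to the old ones and a single estimate, Lemma~\ref{lem:key}. No gates, level sets or relative hyperbolicity are needed.

We use three results as black boxes: combinatorial HHS are hierarchically hyperbolic \cite{BHMS}, hierarchically hyperbolic spaces have coarse medians \cite{BHS}, and non-elementary hyperbolic groups have many quasicocycles \cite{BBF}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:counter} use no result of \cite{Man24,Man26}.

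\subsection*{Overview of the paper}
Sections~\ref{sec:background} and~\ref{sec:short} recall the definitions. Section~\ref{sec:shear} builds a short structure from a function $f$ as above, Section~\ref{sec:slopes} finds such a function, and Section~\ref{sec:medians} tells the medians apart. Appendix~\ref{sec:appendix}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:counter}.

\section{Background}\label{sec:background}

We write $a\approx b$ if the distance from $a$ to $b$ is uniformly bounded. The bound may depend on the structures and functions under discussion, but not on the points, domains or group elements involved. Graphs are simplicial and are identified with their vertex sets, and $a\sim b$ means that $a$ and $b$ are equal or adjacent. An action is \emph{geometric} if it is metrically proper and cobounded.

\subsection{Coarse medians}
Following \cite{NWZ}, a \emph{coarse median} on a metric space is a coarsely Lipschitz ternary operation $\mu$ which is symmetric up to bounded error and satisfies
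\[\mu(a,a,b)\approx a,\qquad \mu(\mu(a,b,c),b,d)\approx\mu(a,b,\mu(c,b,d)).\]
(Symmetry and the first identity can be made exact by a bounded perturbation.) Coarse medians at bounded distance are \emph{equivalent}, and the classes are called \emph{coarse median structures}. Given an action of $G$, we call $\mu$ \emph{coarsely equivariant} if $\mu(ga,gb,gc)\approx g\mu(a,b,c)$, uniformly in $g$. All these notions transfer along equivariant quasi-isometries, so we may replace $G$ by a connected graph on which it acts geometrically.

\subsection{Combinatorial HHS}
The \emph{simplices} of a graph $X$ are its cliques, including the empty one. The link $\link(\Delta)$ consists of the vertices adjacent to every vertex of $\Delta$. A \emph{domain} is the link of a non-maximal simplex.

Let $\W$ be an \emph{$X$-graph}, that is, a graph whose vertices are the maximal simplices of $X$. Define a graph $X^+$ on the vertices of $X$ by declaring that $a\sim b$ if $a\in\sigma$ and $b\in\sigma'$ for some $\sigma\sim\sigma'$ in $\W$. Between vertices of $X$, the symbol $\sim$ will always refer to $X^+$. For a domain $U$, let $Y_U$ be obtained from $X^+$ by deleting the vertices of all simplices with link $U$, and let $\CC U\subseteq Y_U$ be the subgraph spanned by $U$.

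\begin{defn}[\cite{BHMS}]\label{defn:chhs}
The pair $(X,\W)$ is a \emph{combinatorial HHS} if the following hold for some $\delta$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Strictly increasing chains of links have bounded length.
\item\label{C2} Each $\CC U$ is $\delta$-hyperbolic and $(\delta,\delta)$-quasi-isometrically embedded in $Y_U$.
\item\label{C3} Let $\Delta,\Sigma$ be non-maximal simplices, and suppose that $\link(\Delta)\cap\link(\Sigma)$ contains a domain $U$ with $\diam\CC U\ge\delta$. Then there is a simplex $\Pi\supseteq\Sigma$ whose link lies in $\link(\Delta)$ and contains every such $U$.
\item\label{C4} If $a,b\in\link(\Delta)$ are distinct, are not adjacent in $X$, and lie in $\W$-adjacent maximal simplices, then these simplices can be chosen to contain $\Delta$.
\end{enumerate}
\end{defn}

For $\sigma\in\W$, the \emph{projection} $\pi_U(\sigma)$ is the set of $c\in\CC U$ such that $\dist_{Y_U}(a,c)\le \dist_{Y_U}(a,\CC U)+1$ for some $a\in\sigma\cap Y_U$. The next statement is all we need from the general theory.

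\begin{thm}[{\cite[Lemma 1.15 and Theorem 1.18]{BHMS}, \cite[Theorem 7.3]{BHS}}]\label{thm:hhs}
Let $(X,\W)$ be a combinatorial HHS. Then $\W$ is connected, every maximal simplex meets every $Y_U$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item The sets $\pi_U(\sigma)$ are uniformly bounded, and the maps $\pi_U$ are uniformly coarsely Lipschitz.
\item \textup{(Uniqueness.)} For every $\kappa$ there is $\theta$ such that two vertices of $\W$ whose projections are all $\kappa$-close are $\theta$-close.
\item There is a coarse median $\mu$ on $\W$ such that each $\pi_U(\mu(\sigma_1,\sigma_2,\sigma_3))$ is uniformly close to a centre of the triangle with vertices $\pi_U(\sigma_i)$.
\end{enumerate}
\end{thm}

Projections commute with automorphisms of $(X,\W)$, so $\mu$ is coarsely equivariant by uniqueness. From now on we treat each $\pi_U(\sigma)$ as a point.

\begin{rem}\label{rem:proj}
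If $a\in\sigma\cap U$, then $\pi_U(\sigma)\approx a$. Moreover,
\[\text{if $a\in\sigma\cap Y_U$, $b\in\sigma'\cap Y_U$ and $a\sim b$, then $\pi_U(\sigma)\approx\pi_U(\sigma')$.}\]
Indeed, when $a=b$ the two projection sets intersect. In general, take $\rho\sim\rho'$ in $\W$ containing $a$ and $b$ respectively; then $\pi_U(\sigma)\approx\pi_U(\rho)\approx\pi_U(\rho')\approx\pi_U(\sigma')$.
\end{rem}

\section{Short hierarchically hyperbolic groups}\label{sec:short}

\subsection{Blowup graphs}
Let $\ov X$ be a graph with no triangles, squares or isolated vertices. Write $N(u)$ for the set of neighbours of $u$ in $\ov X$, and $\Star(u)=\{u\}\cup N(u)$. Given a non-empty set $L_u$ of \emph{labels} for each vertex $u$, let $\Cone(u)$ be the graph joining the \emph{apex} $u$ to each of its labels. The \emph{blowup} $X$ is the disjoint union of these cones, with all edges added between $\Cone(u)$ and $\Cone(w)$ whenever $w\in N(u)$. Let $p\colon X\to\ov X$ send each cone to its apex, and put $\UU_u=p^{-1}(N(u))$.

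The maximal simplices are the sets $\{u,x,w,y\}$ with $w\in N(u)$, $x\in L_u$ and $y\in L_w$. We denote such a simplex by $(x,y)$ and call $\{u,w\}$ its \emph{support}.

The link in $\Cone(u)$ of a non-empty simplex is $\emptyset$, $\{u\}$ or $L_u$. Hence the link of a non-empty simplex of $X$ is a join
\begin{equation}\label{eq:links}
\UU_u*A_u\quad\text{or}\quad A_u*A_w,\qquad A_u\in\{\emptyset,\{u\},L_u\},\quad A_w\in\{\emptyset,\{w\},L_w\},
\end{equation}
according as the simplex meets one cone or two. We call a domain \emph{essential} if it is $X$, or $\UU_u$ with $|N(u)|\ge2$, or $L_u$ with $|L_u|\ge2$. Every other domain is a point or a non-trivial join. It has diameter at most $2$, so it can be ignored in \ref{C2} and in the uniqueness statement.

\begin{lemma}\label{lem:reduced}
Let $\W$ be any $X$-graph. For an essential domain $U$, let the \emph{reduced pair} $\ov\CC U\subseteq\ov Y_U$ consist of the subgraphs of $X^+$ spanned by the following sets.
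\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
U&\ov\CC U&\ov Y_U\\ \hline
X&\ov X&\ov X\\
\UU_u&N(u)&\ov X-\{u\}\\
L_u&L_u&L_u\cup(\ov X-\Star(u))
\end{array}
\]
Then $\ov\CC U\subseteq\CC U$ and $\ov Y_U\subseteq Y_U$ are isometrically embedded and $1$-dense. Every maximal simplex meets $\ov Y_U$.
\end{lemma}

\begin{proof}
Only the empty simplex has link $X$. By \eqref{eq:links} and the absence of squares, the simplices with link $\UU_u$ are the edges of $\Cone(u)$. Those with link $L_u$ are the triangles $\{u,w,y\}$ with $w\in N(u)$ and $y\in L_w$. So in each case $Y_U$ is the union of $\ov Y_U$ and the cones whose apex lies in $\ov Y_U$. A maximal simplex containing $a$ also contains $p(a)$, so $a\sim b$ implies $p(a)\sim b$. Collapsing these cones therefore gives $1$-Lipschitz retractions $Y_U\to\ov Y_U$ and $\CC U\to\ov\CC U$ moving vertices by at most $1$. The last assertion holds because no edge of $\ov X$ has both ends in $N(u)$.
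\end{proof}

In particular, \ref{C2} can be checked on reduced pairs.

\subsection{Definition and first properties}

\begin{defn}[{\cite[Section 2.2]{Man24}}]\label{defn:short}
Let $(X,\W)$ be a combinatorial HHS, where $X$ is a blowup of $\ov X$. Let a finitely generated group $G$ act on $X$, preserving $\ov X$ and permuting the cones, with finitely many orbits of links. Suppose that this induces a geometric action on the graph $\W$. Then $(G,\ov X,\W)$ is a \emph{short HHG} if the stabiliser $G_u$ of each $u\in\ov X$ has a cyclic, possibly trivial, normal subgroup $Z_u$ such that:
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} $H_u=G_u/Z_u$ is hyperbolic, $Z_u$ fixes $N(u)$ pointwise, and $Z_{gu}=gZ_ug^{-1}$;
\item\label{Z2} $Z_u$ acts geometrically on $\CC L_u$, and with uniformly bounded orbits on $\CC L_w$ for $w\in N(u)$.
\end{enumerate}
\end{defn}

Each edge of $\ov X$ is a link in $X$. So $G$ has finitely many orbits of edges in $\ov X$, and $G_u$ has finitely many orbits in $N(u)$.

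\begin{lemma}\label{lem:full}
Let $(G,\ov X,\W)$ be a short HHG, and let $w,w'\in N(u)$.
\begin{enumerate}[label=(\alph*)]
\item If $x\sim x'$ lie in $L_u$ and $y\in L_w$, then $(x,y)\sim(x',y)$.
\item If $w\sim w'$, there are $\sigma\sim\sigma'$ in $\W$ with supports $\{u,w\}$ and $\{u,w'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \ref{C4} with $\Delta=\{u,w,y\}$ and $\Delta=\{u\}$, respectively.
\end{proof}

\section{Short structures from slopes}\label{sec:shear}

Fix a short HHG $(G,\ov X,\W)$ and a vertex $v$ with $Z_v=\langle z\rangle$ infinite. Define $\varepsilon\colon G_v\to\{\pm1\}$ by $gzg^{-1}=z^{\varepsilon(g)}$.

\begin{defn}\label{defn:slope}
A \emph{slope} is an unbounded function $f\colon N(v)\to\Z$ such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $f(w)\approx f(w')$ whenever $w\sim w'$;
\item\label{S2} $f(gw)-f(gw')\approx\varepsilon(g)\,(f(w)-f(w'))$ for all $g\in G_v$ and $w,w'\in N(v)$.
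\end{enumerate}
\end{defn}

For the rest of the section we fix a slope $f$. The sets $N(v)$ and $L_v$ are infinite, so $\UU_v$ and $L_v$ are essential.

\subsection{The new labels}
The group $G$ permutes the maps $s\colon N(u)\to L_u$, as $u$ varies, by the rule $(gs)(gw)=g(s(w))$. For $x\in L_v$, define $s_x\colon N(v)\to L_v$ by $s_x(w)=z^{f(w)}x$. Put
\[L'_u=\{gs_x\mid x\in L_v,\ gv=u\}\qquad\text{for }u\in Gv.\]
For $u\notin Gv$, put $L'_u=L_u$, viewed as the set of constant maps. Let $X'$ be the blowup of $\ov X$ with these labels; $G$ acts on it. Evaluation at any $w\in N(u)$ maps $L'_u$ onto $L_u$. Therefore
\[q(s,t)=(s(w),t(u)),\qquad s\in L'_u,\ t\in L'_w,\]
is a $G$-equivariant surjection from the maximal simplices of $X'$ to those of $X$.

Call two vertices $a,b$ of $X'$ \emph{related} if they lie in maximal simplices $\rho,\rho'$ with $q\rho\sim q\rho'$. Let $\W'$ be the $X'$-graph in which distinct $\tau,\tau'$ are adjacent if every vertex of $\tau$ is related to every vertex of $\tau'$. Then
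\begin{equation}\label{eq:lift}
q\tau\sim q\tau'\ \Longrightarrow\ \tau\sim\tau',
\end{equation}
and so $a\sim b$ in $(X')^+$ if and only if $a$ and $b$ are related.

The vertices of $\ov X$ and the labels of vertices outside $Gv$ are \emph{common} to $X$ and $X'$. As $q$ is onto, and $\tau$ and $q\tau$ contain the same common vertices, $X^+$ and $(X')^+$ induce the same graph on the common vertices. Thus the two structures have identical reduced pairs, except for the domains $L_u$ and $L'_u$ with $u\in Gv$. We call all other essential domains \emph{unchanged}.

\begin{thm}\label{thm:shear}
The triple $(G,\ov X,\W')$ is a short HHG, with the same subgroups $Z_u$, and $q\colon\W'\to\W$ is a $G$-equivariant quasi-isometry.
\end{thm}

\subsection{The new quasiline}
The action of $Z_v$ on $\CC L_v$ is geometric, hence free on vertices. Assigning the value $0$ to a bounded set of orbit representatives, we obtain a quasi-isometry $h\colon\CC L_v\to\Z$ with $h(zx)=h(x)+1$. If $s=gs_x\in L'_v$, then $s(w)=z^{\varepsilon(g)f(g^{-1}w)}gx$. So \ref{S2} gives
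\begin{equation}\label{eq:parallel}
h(s(w))-f(w)\approx h(s(w'))-f(w')\qquad\text{for all }s\in L'_v\text{ and }w,w'\in N(v).
\end{equation}
The functions $\hat h=h\circ\pi_{L_v}$ and $\hat f=f\circ p\circ\pi_{\UU_v}$ on $\W$ are coarsely Lipschitz, the latter by \ref{S1}. Define the \emph{sheared height} of $\tau\in\W'$ by
\[k(\tau)=\hat h(q\tau)-\hat f(q\tau).\]
Write $\ov Y'$ for the subgraph $\ov Y_{L'_v}$ of $(X')^+$, which is spanned by $L'_v\cup(\ov X-\Star(v))$.

\begin{lemma}\label{lem:key}
Let $\tau,\tau'\in\W'$.
\begin{enumerate}[label=(\alph*)]
\item If $\tau$ contains $s\in L'_v$, then $k(\tau)\approx h(s(w))-f(w)$ for every $w\in N(v)$.
\item If $a\in\tau\cap\ov Y'$, $b\in\tau'\cap\ov Y'$ and $a\sim b$, then $k(\tau)\approx k(\tau')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\{v,w\}$ is the support of $\tau$, this follows from Remark~\ref{rem:proj}. By \eqref{eq:parallel} it then holds for every $w$.

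(b) Suppose first that $a=b$. If $a\in L'_v$, use (a). Otherwise $a\in\ov X-\Star(v)$, so $a$ is a vertex of $q\tau\cap q\tau'$ lying in both $Y_{L_v}$ and $Y_{\UU_v}$, and Remark~\ref{rem:proj} applies. In general, choose $\rho\ni a$ and $\rho'\ni b$ with $q\rho\sim q\rho'$. Then $k(\tau)\approx k(\rho)\approx k(\rho')\approx k(\tau')$, the middle step because $\hat h-\hat f$ is coarsely Lipschitz.
\end{proof}

\begin{lemma}\label{lem:line}
The graph $\CC L'_v$ is quasi-isometrically embedded in $\ov Y'$. For each $w\in N(v)$, evaluation at $w$ is a uniform quasi-isometry $\CC L'_v\to\CC L_v$.
\end{lemma}

\begin{proof}
As evaluation is onto, it suffices to find a uniform $K$ such that, for all $s,s'\in L'_v$,
\[\dist_{\ov Y'}(s,s')\le\dist_{\CC L'_v}(s,s')\le\dist_{\CC L_v}(s(w),s'(w))+1\le K\dist_{\ov Y'}(s,s')+K.\]
The first inequality is clear. If $s(w)\sim s'(w)$ and $t\in L'_w$, then $q(s,t)\sim q(s',t)$ by Lemma~\ref{lem:full}(a), so $s\sim s'$. Hence paths lift from $\CC L_v$ to $\CC L'_v$, which gives the second inequality. For the third, choose a maximal simplex through each vertex of a geodesic from $s$ to $s'$ in $\ov Y'$. By Lemma~\ref{lem:key}, $k$ changes by a bounded amount at each step, and its total change is $h(s'(w))-h(s(w))$ up to bounded error. Since $h$ is a quasi-isometry, we are done.
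\end{proof}

\subsection{Checking the axioms}

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
\textbf{\ref{C2}.} For unchanged domains this is inherited from $(X,\W)$ by Lemma~\ref{lem:reduced}. For $L'_v$, and hence for its translates, it follows from Lemma~\ref{lem:line}.

\medskip\noindent\textbf{\ref{C1} and \ref{C3}.} Since $G$ is countable and $L_v$ is infinite, $|L'_u|=|L_u|$ for all $u$. So there is a graph isomorphism $X'\to X$ fixing the common vertices; it need not be equivariant. This gives \ref{C1}. If $U'$ corresponds to $U$, then $\diam\CC U'\le\diam\CC U+2$: either $U$ is inessential, or it is unchanged, or $\CC U$ is unbounded. So \ref{C3} holds with any constant at least $\delta+2$.

\medskip\noindent\textbf{\ref{C4}.} Let $a,b\in\link(\Delta)$ be distinct and non-adjacent in $X'$, with $a\in\tau$, $b\in\tau'$ and $\tau\sim\tau'$. We may assume that $\Delta\ne\emptyset$. Consider the edges $\alpha=\tau\cap\Cone(p(a))$ and $\beta=\tau'\cap\Cone(p(b))$. If $p(a)=p(b)=w$, then $a,b\in L'_w$, and $\Delta\subseteq\{w\}\cup\gamma$ for an edge $\gamma$ in the cone of a neighbour of $w$. Otherwise $p(a)$ and $p(b)$ are not adjacent in $\ov X$, and $\Delta$ lies in an edge $\gamma$ in the cone of a common neighbour. In both cases $\alpha\cup\gamma$ and $\beta\cup\gamma$ are maximal simplices containing $\Delta$. They are $\W'$-adjacent: the pairs in $\alpha\times\beta$ are related because $\tau\sim\tau'$, and every other pair lies in a single maximal simplex.

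\medskip\noindent\textbf{The map $q$ is a quasi-isometry.} Paths lift by \eqref{eq:lift}, so $\dist_{\W'}(\tau,\tau')\le\dist_\W(q\tau,q\tau')+1$. It remains to show that $\tau\sim\tau'$ implies $q\tau\approx q\tau'$.

If $U$ is unchanged, then $\tau$ and $\tau'$ both meet $\ov Y_U$, which consists of common vertices. So $\pi_U(q\tau)\approx\pi_U(q\tau')$ by Remark~\ref{rem:proj}. In particular $\hat f(q\tau)\approx\hat f(q\tau')$. Both simplices also meet $\ov Y'$, so $k(\tau)\approx k(\tau')$ by Lemma~\ref{lem:key}. Adding these, we get $\hat h(q\tau)\approx\hat h(q\tau')$, that is, $\pi_{L_v}(q\tau)\approx\pi_{L_v}(q\tau')$. By equivariance the same bound holds for each $L_u$ with $u\in Gv$. Uniqueness in $\W$ now gives $q\tau\approx q\tau'$.

\medskip\noindent\textbf{The action.} As $q$ is an equivariant quasi-isometry, $G$ acts geometrically on $\W'$. There are finitely many orbits of edges in $\ov X$, hence of links in $X'$ by \eqref{eq:links}. Condition \ref{Z1} only concerns $\ov X$. For \ref{Z2}, the graphs $\CC L_u$ with $u\notin Gv$ and the actions on them have not changed. For $w\in N(v)$, the uniform quasi-isometry of Lemma~\ref{lem:line} commutes with $G_v\cap G_w$, which contains $Z_v$ and $Z_w$. So these groups act on $\CC L'_v$ as required, and equivariance covers the rest of $Gv$.
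\end{proof}

\section{Slopes from quasicocycles}\label{sec:slopes}

Given a homomorphism $\varepsilon\colon H\to\{\pm1\}$, a \emph{quasicocycle} is a function $\psi\colon H\to\R$ with $\psi(gg')\approx\psi(g)+\varepsilon(g)\psi(g')$. If $\psi$ is bounded on two subsets of $H$, it is bounded on their product. We use the following special case of a result of Bestvina, Bromberg and Fujiwara. It rests on the extension theorem of Hull and Osin \cite{HO}, which is also the source of the quasimorphisms in \cite{Man24,Man26}.

\begin{thm}[{\cite[Corollary 1.2]{BBF}}]\label{thm:bbf}
Let $H$ be a non-elementary hyperbolic group, and let $\varepsilon$ be trivial on its maximal finite normal subgroup. Then the space of quasicocycles modulo bounded functions is infinite-dimensional.
\end{thm}

\begin{prop}\label{prop:slope}
Under the hypotheses of Theorem~\ref{thm:main}, there is a slope.
\end{prop}

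\begin{proof}
Let $w_1,\dots,w_n$ represent the $G_v$-orbits in $N(v)$, and let $c_i\in G_v$ be the square of a generator of $Z_{w_i}$. As $\varepsilon(c_i)=1$, a quasicocycle $\psi$ on $G_v$ restricts to a quasimorphism on $\langle c_i\rangle$. It is therefore bounded on $Z_{w_i}$ exactly when $\lim_{m\to\infty}\psi(c_i^m)/m=0$. These are $n$ linear conditions. So by \eqref{eq:star} and Theorem~\ref{thm:bbf} there is an unbounded quasicocycle $\psi$ on $G_v$, pulled back from $H_v$, which is bounded on each $B_i=Z_vZ_{w_i}$. We claim that, for $g,g'\in G_v$,
\begin{equation}\label{eq:psi}
gw_i\sim g'w_j\ \Longrightarrow\ \psi(g)\approx\psi(g').
\end{equation}

Fix $\sigma_i\in\W$ with support $\{v,w_i\}$. By \ref{Z2}, $B_i$ acts coboundedly on $\CC L_v\times\CC L_{w_i}$. By Lemma~\ref{lem:full}(a), every maximal simplex with support $\{v,w_i\}$ is then uniformly close to $B_i\sigma_i$ in $\W$. If $gw_i\sim g'w_j$, Lemma~\ref{lem:full}(b) thus gives $b\in B_i$ and $b'\in B_j$ with $gb\sigma_i\approx g'b'\sigma_j$. Since the action on $\W$ is proper, $g^{-1}g'\in B_iFB_j$ for a fixed finite set $F\subseteq G_v$. Hence $\psi(g^{-1}g')\approx0$, which proves \eqref{eq:psi}.

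By \eqref{eq:psi}, there is a function $f\colon N(v)\to\Z$ with $f(gw_i)\approx\psi(g)$ for all $g$ and $i$, and it satisfies \ref{S1}. It is unbounded because $\psi$ is. Finally $f(gw)\approx\psi(g)+\varepsilon(g)f(w)$, which gives \ref{S2}.
\end{proof}

\section{Application to coarse median structures}\label{sec:medians}

Given a slope $f$, let $\mu_f$ be the coarse median of $(X',\W')$, transferred to $\W$ by $q$. It is coarsely $G$-equivariant.

\begin{prop}\label{prop:distinct}
If $f_1,f_2$ are slopes and $f_1-f_2$ is unbounded, then $\mu_{f_1}$ and $\mu_{f_2}$ are not equivalent.
\end{prop}

\begin{proof}
Fix $x\in L_v$, $w_0\in N(v)$ and $y_0\in L_{w_0}$. For $w\in N(v)$, choose $y\in L_w$ and put
\[\sigma=(x,y),\qquad\sigma_i=\bigl(z^{f_i(w_0)-f_i(w)}x,\ y_0\bigr)\quad(i=1,2).\]
In the structure built from $f_1$, let $s=s_{x'}$, where $x'=z^{-f_1(w)}x$. Then $\sigma,\sigma_1,\sigma_2$ have $q$-preimages of the form
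\[(s,t),\qquad(s,t_0),\qquad(s',t_0).\]
Each vertex of the middle simplex belongs to one of the other two. By Remark~\ref{rem:proj}, in every domain the middle simplex projects close to one of the other two, hence close to the centre of the three projections. Uniqueness gives $\mu_{f_1}(\sigma,\sigma_1,\sigma_2)\approx\sigma_1$. Symmetrically, $\mu_{f_2}(\sigma,\sigma_1,\sigma_2)\approx\sigma_2$. But $\hat h(\sigma_2)-\hat h(\sigma_1)\approx f_1(w)-f_2(w)$, so $\dist_\W(\sigma_1,\sigma_2)$ is unbounded as $w$ varies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the slope from Proposition~\ref{prop:slope}. The functions $\lfloor\lambda f\rfloor$, for $\lambda>0$, are slopes with pairwise unbounded differences. Apply Theorem~\ref{thm:shear} and Proposition~\ref{prop:distinct}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Each of the quoted structures has a vertex $v$ with $Z_v$ infinite and $H_v$ non-elementary. In cases (b)--(f), $Z_v$ is central in $G_v$, so \eqref{eq:star} holds. In case (a), $v$ is a curve, $z$ is its Dehn twist, and $\varepsilon$ is the orientation character. The action on the curves of the four-holed sphere bounded by $v$ gives a homomorphism $H_v\to\mathrm{PGL}_2(\Z)$ with finite-index image and determinant $\varepsilon$. A finite-index subgroup of $\mathrm{PGL}_2(\Z)$ has no non-trivial finite normal subgroup, so \eqref{eq:star} holds again.
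\end{proof}

\appendix
\section{A short HHG with only one equivariant coarse median}\label{sec:appendix}

Here we prove Theorem~\ref{thm:counter}. Let $G=D_\infty\times(\Z/3*\Z/3)$, where $D_\infty$ is the isometry group of $\Z$. Let $T$ be the trivalent Bass--Serre tree of the second factor. Then $G$ acts geometrically on the Cartesian product of graphs $\W=\Z\times T$. We shall use torsion elements to pin down the median; for rigidity of this kind among cubical medians, see \cite{FLS}.

\begin{lemma}
The group $G$ is a short HHG with a vertex $v$ such that $Z_v\cong\Z$ and $H_v\cong\Z/2\times(\Z/3*\Z/3)$.
\end{lemma}

\begin{proof}
Let $\ov X$ be the star with centre $v$ whose leaves are the vertices of $T$. Put $L_v=\Z$, and give each leaf a single label. The maximal simplices of the blowup $X$ are then the vertices of $\W$.

The graph $X$ is the join of a point, a discrete set and a disjoint union of edges. In each of these three graphs, non-empty simplices have at most one vertex in their link. So chains of links have bounded length, and $\link(\Delta)\cap\link(\Sigma)$ is always the link of a simplex containing $\Sigma$. Both properties pass to joins, giving \ref{C1} and \ref{C3}. The essential domains are $X$, $\UU_v$ and $L_v$. For each of them $\ov\CC U=\ov Y_U$, and this graph is respectively bounded, equal to $T$, and a line. This gives \ref{C2}. Two vertices as in \ref{C4} are consecutive integers, or lie in the cones of adjacent vertices of $T$. As $\W$ is a product, the other coordinate can be chosen freely, which gives \ref{C4}.

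There are finitely many orbits of links by \eqref{eq:links}. Let $Z_v$ be the translation subgroup of $D_\infty$. For a leaf $w$ let $Z_w$ be trivial, so that $H_w\cong D_\infty\times\Z/3$. Then \ref{Z1} and \ref{Z2} hold.
\end{proof}

\begin{prop}
Every coarsely $G$-equivariant coarse median $\mu$ on $\Z\times T$ is equivalent to the product median.
\end{prop}

\begin{proof}
Write $c\in[a,b]$ for $\mu(a,b,c)\approx c$. In each implication below, the bound in the conclusion depends only on $\mu$ and on the bounds in the hypotheses. For fixed $e$, the operation $x\wedge y=\mu(x,e,y)$ is coarsely commutative, associative and idempotent, and $e\wedge x\approx e$. This gives three standard facts.
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $\mu(a,b,c)\in[a,b]$. (With $e=a$, we have $b\wedge(b\wedge c)\approx b\wedge c$.)
\item\label{I2} If $c\in[a,b]$ and $d\in[a,c]$, then $d\in[a,b]$. (With $e=a$, we have $d\wedge b\approx d\wedge c\wedge b\approx d\wedge c\approx d$.)
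\item\label{I3} If $c\in[a,b]$, $a'\in[a,c]$ and $b'\in[b,c]$, then $c\in[a',b']$. (With $e=c$, we have $a'\wedge b'\approx a'\wedge a\wedge b\wedge b'\approx c$.)
\end{enumerate}
Applying $\mu(a,b,\cdot)$ to a geodesic, we see that $a$ and $b$ are joined by a \emph{chain} in $[a,b]$, meaning a sequence with uniformly bounded steps.

\medskip\noindent\textbf{Step 1.} \emph{If $a,b$ lie on a line $V=\Z\times\{w\}$ and $x\in[a,b]$, then $x$ is uniformly close to $V$.}

Let $r\in G$ have order three and fix $V$ pointwise. It cyclically permutes the three components of $\W-V$. Put $y=\mu(a,x,rx)$ and $m=\mu(x,rx,r^2x)$. Every chain from $x$ to $rx$ passes close to $V$, so some $c\in V$ lies in $[x,y]$ or in $[y,rx]$. By \ref{I1} and \ref{I2}, $c$ lies in $[x,rx]$, and also in $[a,x]$ or $[a,rx]$. Since $r$ fixes $a$ and $c$, it follows that $c$ lies in all of
\[[a,x],\quad[x,rx],\quad[rx,r^2x],\quad[r^2x,x].\]
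With $e=x$ we get $c\wedge m\approx c\wedge rx\wedge r^2x\approx c$, so $c\in[x,m]$. Likewise $c\in[rx,m]$. As $m\in[x,rx]$, \ref{I3} gives $m\in[c,c]$, that is, $m\approx c$. Thus $m$ is close to $V$ and $m\in[a,x]$. The same argument gives $m\in[b,x]$, so $x\approx m$ by \ref{I3}.

\medskip\noindent\textbf{Step 2.} \emph{If $a,b\in\{n\}\times T$ and $x=(n',w)\in[a,b]$, then $n'\approx n$.}

Let $\iota\in D_\infty$ be the reflection fixing $n$. The point $a'=\mu(x,\iota x,a)$ is close to $\Z\times\{w\}$ by Step~1, and $\iota a'\approx a'$. Hence $a'\approx(n,w)$. The same holds for $b'=\mu(x,\iota x,b)$. By \ref{I1} and \ref{I3} we have $x\in[a',b']$, so $x\approx(n,w)$.

\medskip\noindent\textbf{Step 3.} Let $\phi$ be the projection to either of the trees $\Z$ and $T$. Let $x\in[a,b]$, and let $o$ be the centre of the tripod spanned by $\phi(a),\phi(b),\phi(x)$. Following chains, we find $a'\in[a,x]$ and $b'\in[b,x]$ with $\phi(a')=\phi(b')=o$. Then $x\in[a',b']$ by \ref{I3}, so $\phi(x)\approx o$ by Step~1 or Step~2. Thus $\phi(x)$ is close to the geodesic from $\phi(a)$ to $\phi(b)$. By \ref{I1}, $\phi(\mu(a,b,c))$ is therefore close to all three sides of the triangle $\phi(a),\phi(b),\phi(c)$, and so to its centre.
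\end{proof}

The product median is $G$-equivariant, so this completes the proof of Theorem~\ref{thm:counter}.

\begin{rem}[Where the sign matters]\label{rem:gap}
The proof of \cite[Theorem 7.1]{Man24} perturbs the Busemann quasimorphism by $\lambda\psi$, where $\psi$ is a homogeneous quasimorphism on a finite-index normal subgroup of $H_v$. It then treats the sum as a coordinate on the new quasiline. However, that quasiline is built from a signed average of the sum over conjugates \cite[Lemma 3.4]{Man24}. The average $\ov\psi$ of $\psi$ is homogeneous and satisfies $\ov\psi(gag^{-1})=\varepsilon(g)\ov\psi(a)$ for $g\in H_v$. If \eqref{eq:star} fails, take $g$ in the maximal finite normal subgroup with $\varepsilon(g)=-1$. Every $a$ has a positive power commuting with $g$, so $\ov\psi=0$ and the perturbation disappears. Thus \eqref{eq:star} only excludes vertices at which the original deformation has no effect.
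\end{rem}

\end{document}
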